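\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Acoustic response of interacting tunneling systems at arbitrary strain:\\
No crossover at the interaction energy in the relaxational regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At millikelvin temperatures the sound velocity and internal friction of amorphous metals become strain dependent when $\gamma\epsilon/k_{\rm B}T\approx10^{-4}$. This threshold has been identified with the interaction strength $P_0U_0$ of the tunneling systems. We test the identification for randomly placed, incoherently relaxing tunneling systems with the full $1/r^3$ elastic interaction. We prove that at weak coupling their susceptibility differs from the nonlinear susceptibility of independent systems by at most $O[(P_0U_0)^{2/3}]$, uniformly in the strain amplitude and in the size and shape of the sample. The model therefore has no crossover at $\gamma\epsilon\sim P_0U_0k_{\rm B}T$, even when rare collective transitions with arbitrary strain dependence are included. An early onset does occur if the relaxation rates vary on an energy scale much smaller than $k_{\rm B}T$. It then has the observed signs, with velocity and friction changing in the ratio $-2(2\ln2-1)/\pi$.
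\end{abstract}

\maketitle

Glasses below 1~K are usually described by the standard tunneling model (STM) \cite{stm}, in which independent tunneling systems (TS) have asymmetries $\Delta$ and tunnel splittings $\Delta_0$ distributed as $P_0/\Delta_0$. A strain of amplitude $\epsilon$ and frequency $\omega$ modulates the asymmetries by $2\gamma\epsilon$. Above the temperature $T_{\rm co}$ at which the fastest thermal TS relax within a period, the internal friction takes the plateau value $Q^{-1}=\pi C/2$. Here $C=P_0\gamma^2/\rho v^2$, with $\rho$ the mass density and $v$ the sound velocity. For independent TS the nonlinear theory is well developed. Large departures from the plateau appear at $\gamma\epsilon\gtrsim k_{\rm B}T$ \cite{ggp,stock}, and the first corrections have been studied by expansion in the amplitude \cite{kirk}.

The TS also interact elastically, with an energy of order $U_0/r^3$, where $U_0\approx\gamma^2/\rho v^2$ \cite{black,yu}. K\"onig {\it et al.} \cite{konig,esq} found that the acoustic properties of Zr$_x$Cu$_{1-x}$ and PdSiCu depend on strain already at $\gamma\epsilon/k_{\rm B}T\approx10^{-4}$. They proposed that linear response fails as soon as the strain energy exceeds the interaction energy of thermal TS, that is, at
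\begin{equation}
\gamma\epsilon/k_{\rm B}T\approx P_0U_0 ,\label{claim}
\end{equation}
so that the threshold would measure the interaction. Burin, Kagan and Polishchuk \cite{bkp,bp} argued by scaling that an alternating field accelerates collective relaxation, and Ref.~\cite{bp} arrives at a criterion like Eq.~(\ref{claim}) for the rate of that process. As noted in Ref.~\cite{esq}, however, faster relaxation does not give the measured trends.

We know of no controlled calculation of the acoustic response that contains both a finite amplitude and the interaction, and our purpose is to supply one. The small value of $P_0U_0$ does not by itself decide the matter. An error of order $P_0U_0$ in the TS populations becomes an error of order $P_0U_0k_{\rm B}T/\gamma\epsilon$ in the susceptibility, which is of order one exactly at Eq.~(\ref{claim}). Moreover, the sum of $1/r^3$ over a sample diverges with its size, and close neighbors are coupled arbitrarily strongly. We handle these difficulties by bounding the error in terms of the dissipation itself, so that the amplitude cancels.

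We place $N$ TS independently and uniformly in a region of any shape, with density $n$. Lengths are measured in units of $n^{-1/3}$, times in units of $1/\omega$ and energies in units of $k_{\rm B}T$. Tunneling is treated as incoherent, as is appropriate for the TS with $\Delta_0\ll k_{\rm B}T$ that carry the plateau. With $\sigma_j=\pm1$ labeling the occupied well,
\begin{equation}
H=-\sum_jb_j\sigma_j-\sum_{j<l}J_{jl}\sigma_j\sigma_l-a\,m\cos t ,
\end{equation}
where $a=\gamma\epsilon/k_{\rm B}T$ and $m=\sum_jg_j\sigma_j$. The biases $b_j=\Delta_j/2k_{\rm B}T$ and the coupling factors $|g_j|\le1$ are arbitrary. In particular, the $g_j$ can describe the nonuniform strain of a vibrating reed. The interaction is
\begin{equation}
J_{jl}=\lambda\,\frac{e_j\cdot f(\hat{\bf r}_{jl})\,e_l}{r_{jl}^3},\qquad
\lambda=\frac{nU_0}{k_{\rm B}T}=\Lambda P_0U_0 ,
\end{equation}
with $\Lambda=n/P_0k_{\rm B}T$. The $e_j$ are elastic dipole tensors of norm at most one. The symmetric matrix $f$ is smooth, even and of zero angular mean, as it is for second derivatives of the elastic Green function. We use no cutoff at short or long distances.

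TS $j$ feels the field $x_j=b_j+ag_j\cos t+\sum_lJ_{jl}\sigma_l$ and flips at the rate
\begin{equation}
w_j=\tfrac12\,\Gamma_j(x_j)\,(1-\sigma_j\tanh x_j).\label{rate}
\end{equation}
Spectral diffusion and the reaction of each TS on its neighbors are thus included. The relaxation rates need only satisfy
\begin{equation}
0<\Gamma_j\le M,\quad|(\ln\Gamma_j)'|\le B,\quad|(\ln\Gamma_j)''|\le B^2 .\label{hyp}
\end{equation}
They may be arbitrarily slow. Conduction electrons with coupling $0<\alpha\le1/2$ give a rate proportional to $\Delta_0^2\cosh x\,|\Gamma_{\rm E}(\alpha+ix/\pi)|^2$, where $\Gamma_{\rm E}$ is Euler's function \cite{ohmic}. This obeys Eq.~(\ref{hyp}) with $B\sim1/\alpha$. So does the one-phonon rate, proportional to $\Delta_0^2\,x\coth x$, with $B\sim1$, once it is leveled off at high energy.

We also allow collective transitions of up to four TS, such as the flip-flop processes of Refs.~\cite{bkp,bp}. Their rates are periodic in time and obey detailed balance with the instantaneous $H$, and those involving any one TS add up to at most $M$. Otherwise their dependence on strain and configuration is free. We denote by $\nu$ an upper bound on the mean number of such events per TS and unit time, at the amplitudes considered.

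The master equation has a unique periodic solution $p(\sigma,t)$. Let $\langle\cdots\rangle$ be the average over $p$ and over one period. The susceptibility at finite amplitude is
\begin{equation}
\chi(a)=\chi'+i\chi''=\frac{2}{Na}\,\langle e^{it}m\rangle .\label{chi}
\end{equation}
It gives $Q^{-1}=\Lambda C\chi''$ and the relaxational velocity shift $\Delta v/v=-\Lambda C\chi'/2$. We write $\chi_0(a)$ for the exact nonlinear susceptibility of the same TS without interaction or collective transitions, and $\mathbb E$ for the average over positions.

Our main result is the following. {\em Fix $f$, $B$ and $0\le\beta<2$. There are constants $K$ and $\lambda_0>0$ such that, for $\lambda\le\lambda_0$, $1\le M\le\lambda^{-\beta}$ and $\nu\le1$,}
\begin{equation}
|\chi(a)-\chi_0(a)|\le K\,(\delta+\nu^{1/2})\quad\mbox{\em for all }a>0 .\label{main}
\end{equation}
{\em Here $\delta$ is independent of $a$, depends on the sample only through the positions of the TS, and obeys}
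\begin{equation}
\mathbb E\,\delta\le(M\lambda^2)^{1/3}\label{delta}
\end{equation}
{\em for every size and shape of the sample.}

We prove this in four steps. The proof uses an integer $k\ge2$, fixed at the end in terms of $\beta$. The letter $K$ denotes constants that depend only on $f$, $B$ and $k$.

(i) We first bound probability currents by the dissipation, as in thermodynamic trade-off relations \cite{shiraishi}. For a pair of configurations let $F=p(\sigma)w(\sigma\to\sigma')$, and let $F'$ be the reverse flux. Detailed balance makes $\ln(F/F')$ the difference of $\ln p+H$ between $\sigma$ and $\sigma'$. The entropy production \cite{schnak} is therefore
\[
\sum_{\rm pairs}(F-F')\ln\frac F{F'}=-\sum_\sigma\dot p\,(\ln p+H).
\]
Its period average is $\langle\partial_tH\rangle=Na^2\chi''/2$. For a function $G(\sigma,\sigma',t)$ antisymmetric in the two configurations, put
\[
{\cal J}=\Big\langle\sum_{\sigma'}wG\Big\rangle,\qquad
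D=\frac1N\Big\langle\sum_{\sigma'}w|G|^2\Big\rangle .
\]
These are the period averages of $\sum_{\rm pairs}(F-F')G$ and of $N^{-1}\sum_{\rm pairs}(F+F')|G|^2$. Since $(F-F')\ln(F/F')\ge2(F-F')^2/(F+F')$, the Cauchy--Schwarz inequality gives
\begin{equation}
|2{\cal J}/Na|^2\le\chi''D .\label{thermo}
\end{equation}
This holds at any coupling and any amplitude.

(ii) Next we solve an auxiliary problem for a set $S$ of at most $k$ TS, with the fields $u_j$ exerted from outside $S$ held fixed. Let $L_S$ be the generator of the flips (\ref{rate}) within $S$, acting on observables, and let $m_S=\sum_{j\in S}g_j\sigma_j$. We construct time-periodic functions $\Psi_S$ and $Z_S$ with
\begin{gather}
(\partial_t+L_S)\Psi_S=e^{it}m_S-Z_S ,\label{aux}\\
|\Psi_S|,\ |\partial_u\Psi_S|,\ |\partial_u^2\Psi_S|\le K,\qquad|Z_S|\le Ka .\label{bounds}
\end{gather}
The essential point is that $K$ does not depend on the magnitudes of the rates or of the couplings inside $S$.

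For a single TS put $x(t)=b+u+ag\cos t$, $s=\tanh x(t)$ and $\Gamma(t)=\Gamma(x(t))$. Define
\[
y(t)=\int_t^\infty e^{it'}\,\Gamma(t')e^{-I}dt',\qquad I=\int_t^{t'}\Gamma(t'')\,dt'' .
\]
This function is periodic and obeys $\dot y=\Gamma(y-e^{it})$. With a bar for the period average, we take
\begin{gather}
Z=ig\,\overline{y\dot s},\label{Z}\\
\Psi=-ige^{it}\sigma+igy(\sigma-s)+\int_0^t(igy\dot s-Z)\,dt' .\nonumber
\end{gather}
Equation (\ref{aux}) follows from $L_S\sigma=-\Gamma(\sigma-s)$.

Now $\Gamma e^{-I}$ is a probability density in $t'$, under which $I$ is exponentially distributed with unit mean. By Eq.~(\ref{hyp}), the first two $u$-derivatives of its logarithm are bounded by $B(1+I)$ and $B^2(1+2I)$. Hence
\begin{equation}
|y|\le1,\qquad|\partial_uy|\le2B,\qquad|\partial_u^2y|\le8B^2 .\label{y}
\end{equation}
Changing the integration variable from $t$ to $x$ shows that $|\dot s|$, $|\partial_u\dot s|$ and $|\partial_u^2\dot s|$ have integrals over a period of at most $K\min(a,1)$. This proves Eq.~(\ref{bounds}), and in addition
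\begin{equation}
|\partial_uZ|\le Ka .\label{lip}
\end{equation}
Averaging Eq.~(\ref{aux}) in the periodic state of an isolated TS gives
\begin{equation}
\chi_0(a)=\frac2{Na}\sum_jZ_j\big|_{u=0} .\label{chi0}
\end{equation}

For a set of 2 to $k$ TS we use the instantaneous resolvent $R=(i+L_S)^{-1}$ and take
\[
\Psi_S=e^{it}R\,m_S,\qquad Z_S=-e^{it}(\partial_tR)\,m_S .
\]
Equation (\ref{aux}) is immediate. To bound $R$ we use the matrix-forest theorem \cite{forest}. For the generator of a finite Markov chain, $\det(\zeta-L_S)$ and all cofactors of $\zeta-L_S$ are polynomials in $\zeta$ and the transition rates with nonnegative coefficients. Their degree is at most the number of states, here at most $2^k$.

The logarithm of each rate (\ref{rate}) has bounded first and second field derivatives. At $|\zeta|=1$, each polynomial and its first two field derivatives are therefore bounded by $K$ times its value at $\zeta=1$. That value is at most $\det(1-L_S)$, because $(1-L_S)^{-1}$ is a stochastic matrix. By detailed balance the eigenvalues $\mu$ of $-L_S$ are real and nonnegative, so that
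\[
|\det(i+L_S)|=\prod_\mu(1+\mu^2)^{1/2}\ge K^{-1}\det(1-L_S).
\]
Cramer's rule at $\zeta=-i$ now bounds $R$ and its first two field derivatives by $K$. Time enters $R$ only through the fields $ag_j\cos t$, so $|Z_S|\le Ka$ as well.

(iii) We now divide the sample into clusters. Take $q$ with $\lambda\le q\le k^{-3}$, and link two TS whenever their distance is less than $q^{1/3}$. A connected cluster is {\em small} if it has at most $k$ members, and {\em large} otherwise. Let $\phi_k$ be the fraction of TS in large clusters, and $\phi_1$ the fraction with at least one link. A member of a large cluster has $k$ other TS within a distance $kq^{1/3}$. Thus
\begin{equation}
\mathbb E\,\phi_1\le Kq,\qquad\mathbb E\,\phi_k\le Kq^k .\label{frac}
\end{equation}
Let $A_{jl}=J_{jl}$ if $j$ belongs to a small cluster that does not contain $l$, and $A_{jl}=0$ otherwise. The outside fields on the small clusters are then $u=A\sigma$. We claim that, for every complex vector with $|\psi_j|\le1$,
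\begin{equation}
\|A\psi\|^2+\|A^{T}\psi\|^2+\sum_l\Big(\sum_jA_{jl}^2\Big)^2\le N\theta^2 ,\label{norm}
\end{equation}
where the norm is Euclidean, $\theta$ depends on the sample only through the positions, and
\begin{equation}
\mathbb E\,\theta^2\le K\lambda^2/q .\label{theta}
\end{equation}

To see this, divide space into unit cubes ${\bf z}\in\mathbb Z^3$ with occupations $n_{\bf z}$. Call a pair of TS near if their cubes coincide or touch, and far otherwise. Near pairs contribute at most $K\kappa_j$ to the $j$th component of $A\psi$ or $A^T\psi$. Here $\kappa_j=\lambda\sum_lr_{jl}^{-3}$, with the sum restricted to $q^{1/3}\le r_{jl}\le4$. Integration over the positions gives
\[
\mathbb E\,\kappa_j^2\le K\lambda^2\,[\,q^{-1}+\ln^2(64/q)\,]\le K\lambda^2/q .
\]

A small cluster has diameter less than one and contains no far pair. The far part of $A$ is therefore the far part of the symmetric matrix $J$ with some rows set to zero, and it suffices to estimate $J^{\rm far}\psi$. For a far pair whose cubes differ by ${\bf z}$,
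\[
f(\hat{\bf r})/r^3=f(\hat{\bf z})/|{\bf z}|^3+O(|{\bf z}|^{-4}),
\]
and the error is summable. For the leading term we use the Calder\'on--Zygmund theorem \cite{cz}: if $f$ is smooth with zero angular mean, convolution with $f(\hat{\bf r})/r^3$ restricted to $r>1$ is bounded on $L^4(\mathbb R^3)$. Applying it to functions that are constant on cubes, with the same summable error, gives the corresponding bound on the lattice. The maximum $V_{\bf z}$ of $|(J^{\rm far}\psi)_j|$ in cube ${\bf z}$ thus obeys $\sum V_{\bf z}^4\le K\lambda^4\sum n_{\bf z}^4$. By the Cauchy--Schwarz inequality and $n_{\bf z}^2\le n_{\bf z}^4$,
\[
\|J^{\rm far}\psi\|^2\le\sum_{\bf z}n_{\bf z}V_{\bf z}^2\le K\lambda^2\sum_{\bf z}n_{\bf z}^4 .
\]

The last term of Eq.~(\ref{norm}) obeys the same estimates. Indeed, $|A_{jl}|\le K\lambda/q\le K$, so that $A_{jl}^2\le K|A_{jl}|$ for near pairs, while $A_{jl}^2\le K\lambda|{\bf z}|^{-4}$ for far pairs. We may therefore take $N\theta^2=K(\sum\kappa_j^2+\lambda^2\sum n_{\bf z}^4)$. Each $n_{\bf z}$ is binomial with mean at most one, so $\mathbb E\,n_{\bf z}^4\le15\,\mathbb E\,n_{\bf z}$. This proves Eq.~(\ref{theta}).

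(iv) Finally, we use the solutions of step (ii) as test functions for the whole system, an idea familiar from averaging theory \cite{psv}. For small clusters we evaluate $\Psi_S$ and $Z_S$ at the actual fields $u=A\sigma$. For large clusters we set $\Psi_S=-ie^{it}m_S$ and $Z_S=0$. Let $\Psi=\sum_S\Psi_S$.

We choose $G$ to be the change of $\Psi$ in a transition, with one exception: for a single flip inside a small cluster $S$, the change of that cluster's own $\Psi_S$ is left out. This $G$ is antisymmetric. For the full generator $L$, Eq.~(\ref{aux}) gives
\[
(\partial_t+L)\Psi=e^{it}m-\sum_SZ_S+\sum_{\sigma'}wG .
\]
The left side has zero average in the periodic state. With $\chi_1=(2/Na)\langle\sum_SZ_S\rangle$, it follows that $\chi-\chi_1=-2{\cal J}/Na$, and Eq.~(\ref{thermo}) becomes
\begin{equation}
|\chi-\chi_1|^2\le\chi''D .\label{key}
\end{equation}
The factor $1/a$ has disappeared. By Eq.~(\ref{bounds}) we have $|\chi_1|\le K$, so $\chi''\le|\chi-\chi_1|+K$ and
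\begin{equation}
|\chi-\chi_1|\le D+KD^{1/2}.\label{e1}
\end{equation}

To compare $\chi_1$ with Eq.~(\ref{chi0}), we apply Eq.~(\ref{lip}) to the unlinked TS and $|Z|\le Ka$ to the rest. Equation (\ref{norm}) gives $\sum_j|u_j|\le N\theta$ in every configuration. Hence
\begin{equation}
|\chi_1-\chi_0|\le K(\theta+\phi_1).\label{e2}
\end{equation}

It remains to bound $D$. In a given configuration put $\psi_j=\partial\Psi_S/\partial u_j$ for $j$ in a small cluster $S$, and $\psi_j=0$ otherwise. Let
\[
d_l=|(A^T\psi)_l|+\sum_jA_{jl}^2 .
\]
Equations (\ref{bounds}) and (\ref{norm}) give $\sum_ld_l^2\le KN\theta^2$. A flip of TS $l$ changes $u_j$ by $-2A_{jl}\sigma_l$. Taylor's formula then gives $|G|\le Kd_l$ if $l$ lies in a small cluster, and $|G|\le Kd_l+2$ if it lies in a large one.

A collective transition touches at most four clusters. Their $\Psi_S$ change by at most $K$, and their contribution to each $(A^T\psi)_l$ is also at most $K$. Taylor's formula for the other clusters gives $|G|\le K(1+\sum_ld_l)$, with the sum over the flipped TS. Summing over all transitions, we obtain
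\begin{equation}
D\le K(D_0+\nu),\qquad D_0=M(\theta^2+\phi_k).\label{e3}
\end{equation}
Equations (\ref{e1})--(\ref{e3}) yield Eq.~(\ref{main}), with $\delta$ a constant multiple of $\theta+\phi_1+D_0^{1/2}+D_0$.

We choose $q=(M\lambda^2)^{1/3}$, and $k$ so large that $2(k-2)\ge\beta(k+1)$. Then $\lambda\le q\le\lambda^{(2-\beta)/3}\le k^{-3}$ for small $\lambda$. Also $M\lambda^2/q=q^2$ and $Mq^k\le q^2$. By Eqs.~(\ref{frac}) and (\ref{theta}), $\mathbb E\,D_0\le Kq^2$, and each of the four terms in $\delta$ has mean at most $Kq$. Moving this constant into Eq.~(\ref{main}) gives Eq.~(\ref{delta}) and completes the proof.

We can now test Eq.~(\ref{claim}). From Eq.~(\ref{Z}), $Z/a$ is the period average of $-ig^2y\sin t/\cosh^2x(t)$. This is even in $a$, as the shift $t\to t+\pi$ shows. It also has a bounded second derivative, since Eq.~(\ref{y}) holds equally for derivatives with respect to $a$. Thus $|\chi_0(a)-\chi_0(0)|\le Ka^2$. For any two amplitudes $a_1,a_2\le a$, Eq.~(\ref{main}) then gives
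\begin{equation}
\frac{|Q^{-1}(a_1)-Q^{-1}(a_2)|}{C}\le K\Lambda\,(a^2+\delta+\nu^{1/2}),\label{cor}
\end{equation}
and the same bound holds for $\Delta v/v$.

Let $P_0U_0$ decrease at fixed temperature, frequency and distribution of single-TS parameters, so that $\Lambda$, $M$ and $B$ are fixed. Equation (\ref{claim}) requires $Q^{-1}$ to change by a finite fraction of $C$ at amplitudes $a\sim P_0U_0$. For $\nu=0$, Eq.~(\ref{cor}) limits the mean change to $O[(P_0U_0)^{2/3}]\,C$. The proposed law is therefore false in this model. The whole strain dependence converges to that of independent TS, and so does its threshold. In the same limit, the interaction cannot restore a plateau at $T\ll T_{\rm co}$, where one was reported in the superconducting state \cite{konig}.

These conclusions persist whenever $\nu\to0$, however sharply the collective rates depend on strain. The scaling estimate of Ref.~\cite{bp} near the threshold corresponds to $\nu\sim(4\pi P_0U_0)^3k_{\rm B}T/\hbar\omega$, which vanishes with the coupling. Apart from its unknown prefactor, it is $4\times10^{-5}$ for $P_0U_0=10^{-4}$ at 1~mK and 1~kHz. A threshold in that rate thus need not produce one in the plateau.

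The smoothness condition in Eq.~(\ref{hyp}) cannot be dropped, and this shows one way in which an early onset can arise. Consider independent TS on an ideal plateau, with $g_j=1$ and rates proportional to $\Delta_0^2e^{h(x)}$. Let $h$ be a fixed smooth, nonconstant periodic function of $Bx$. For $B\to\infty$ at fixed $aB$, the function $\tanh x$ can be linearized in the strain, and the response depends on $aB$ alone. The lag of the mean of $\sigma$ behind $s(t)$, divided by $a/\cosh^2b$, obeys
\[
\dot X=-\sin t-\Gamma\big[1+\eta\cos t+\tfrac12(\eta^2+\eta_2)\cos^2t+\dots\big]X .
\]
Here $\Gamma$ is the rate at zero strain, $\eta=ah'(b)$ and $\eta_2=a^2h''(b)$.

Write the fundamental harmonic of $X$ as ${\rm Re}(Ye^{-it})$, so that the susceptibility is $(1-Y)/\cosh^2b$. At zeroth order $Y_0=-i/(\Gamma-i)$. The first correction to $X$ is
\[
-\frac\eta2\,{\rm Re}\Big[Y_0+\frac{\Gamma Y_0e^{-2it}}{\Gamma-2i}\Big].
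\]
At second order the term in $\eta_2$ averages to zero over $b$, and what remains is
\[
Y-Y_0=\eta^2\Big[\frac{i\Gamma}{8(\Gamma^2+1)}-\frac{i\Gamma^2}{4(\Gamma-i)^2(\Gamma-2i)}\Big].
\]
With the STM weight $d\Gamma/\Gamma$, the bracket integrates to $i\pi/16+(2\ln2-1)/4$. The second integral is done by rotating the contour to the negative imaginary axis. If $\eta_*^2$ is the mean of $\eta^2$ over $b$, the changes from zero strain are, to this order,
\begin{equation}
\frac{\delta Q^{-1}}{C}=-\frac{\pi}{16}\,\eta_*^2,\qquad
\frac{\delta(\Delta v/v)}{C}=\frac{2\ln2-1}{8}\,\eta_*^2 .\label{onset}
\end{equation}
Nonlinearity now begins at $a\sim1/B$. The friction falls and the velocity rises, as in the experiment. Their initial changes have the ratio $-2(2\ln2-1)/\pi\approx-0.246$ for every $h$, which could be checked without knowing $\gamma$ or the strain calibration. We do not claim that the measured alloys have such rates, and Eq.~(\ref{onset}) does not give the logarithmic law seen at larger strain.

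Two limits of the main result should be kept in mind. First, it is asymptotic. We have not optimized $K$, and $\lambda$ counts all TS in the model. At millikelvin temperatures, a small $\lambda$ presupposes that TS far above $k_{\rm B}T$ have been absorbed into static biases, a usual step that we have not justified here. Equation (\ref{cor}) therefore excludes Eq.~(\ref{claim}) as a weak-coupling law, but gives no numerical error bar for a particular ribbon. Second, coherent tunneling is outside the model, including the resonant velocity shift and the nearly symmetric TS studied in Ref.~\cite{kirk}. Heating of the bath is also omitted.

In summary, we have proved that incoherently relaxing TS with weak dipolar interactions have the acoustic response of independent TS at every strain amplitude, with an error that does not grow with the sample. Nothing singles out the point where strain and interaction energies are equal. The crossover measured in amorphous metals therefore cannot be read as a determination of $P_0U_0$ on the basis of that comparison alone. A weak-coupling explanation needs a further ingredient, such as fine structure in the relaxation rates, frequent collective transitions or quantum coherence.

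\end{document}
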